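\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Deterministic Algorithms for the Lopsided Local Lemma\\ on Permutations and Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Lopsided Local Lemma of Erd\H{o}s and Spencer extends the Lov\'asz Local Lemma to random permutations, random perfect matchings and other spaces that are not products. Randomized algorithms for it were given by Harris and Srinivasan and, more generally, through resampling oracles. The known derandomizations of the Local Lemma, starting with that of Chandrasekaran, Goyal and Haeupler, fix a table of values for independent variables and do not apply to these spaces. We give deterministic algorithms that do. The first works for commutative resampling oracles with explicit actions, under an $\eps$-slack in the exponent of the local lemma condition. The second treats permutations and perfect matchings of complete graphs when the forbidden patterns have bounded size. It runs in polynomial time under the classical condition $ep(d+1)\le1$ with no slack at all, and under the cluster expansion condition with bounded weight ratios and any constant factor of slack. In particular, if every cell of a large $n\times n$ array clashes with at most $(27/256-\eps)n$ others, then a clash-free transversal can be found in deterministic polynomial time.
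\end{abstract}

\section{Introduction}

The Lov\'asz Local Lemma \cite{EL} (LLL) shows that a family of bad events can be avoided when each event is unlikely and interacts with few others. For events determined by independent variables, Moser and Tardos \cite{MT} found a randomized algorithm that constructs the promised object, and Chandrasekaran, Goyal and Haeupler \cite{CGH} derandomized it. Many objects, however, are not assignments to independent variables. Transversals, embeddings and packings are permutations, and any two entries of a random permutation are dependent. Erd\H{o}s and Spencer \cite{ES} showed that the lemma survives in this setting. The permutations it provides can be exponentially rare, and the general algorithms for finding them have all been randomized. We first state the lemma and then review those algorithms.

\subsection{The Lopsided Local Lemma}

A \emph{host graph} $H$ is a disjoint union of graphs of the form $K_{b,b}$ or, for even $b$, $K_b$. A perfect matching of $K_{n,n}$ is a permutation, so host graphs also describe tuples of permutations. A \emph{pattern} is a nonempty matching $B$ of $H$. We write $V(B)$ for the vertices it covers and $p_B$ for the probability that a uniformly random perfect matching contains it. Two patterns \emph{conflict} if their union is not a matching. Given a set of patterns, a perfect matching is \emph{good} if it contains none of them.

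\begin{theorem}[\cite{ES,LS,LMS}]\label{thm:llll}
If $p_B\le p$ for every pattern $B$, every pattern conflicts with at most $d$ others, and $ep(d+1)\le1$, then a good perfect matching exists.
\end{theorem}

The original application will be our running example. A \emph{Latin transversal} of an $n\times n$ array of symbols is a set of $n$ cells with distinct rows, columns and symbols.

\begin{corollary}[\cite{ES,AS}]
If no symbol occurs more than $\Delta\le(n-1)/(4e)$ times, then the array has a Latin transversal.
\end{corollary}
\begin{proof}
Take $H=K_{n,n}$, and forbid every pair of cells that have the same symbol and lie in different rows and columns. Then $p=1/(n(n-1))$. A pattern covers four vertices, and each vertex is covered by at most $n(\Delta-1)$ patterns. Hence $d+1\le4n\Delta$.
\end{proof}

The cluster expansion form of the lemma, due to Bissacot, Fern\'andez, Procacci and Scoppola \cite{BFPS}, raises the constant $1/(4e)$ to $27/256$.

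\subsection{Previous work}

Harris and Srinivasan \cite{HS} made the lemma algorithmic for permutations. Their algorithm repairs a violated pattern by swapping its entries with random partners, and it attains the constant $27/256$. Achlioptas and Iliopoulos \cite{AI} and Harvey and Vondr\'ak \cite{HV} treated general spaces, in which an oracle resamples one bad event at a time. Kolmogorov \cite{Kol} identified commutativity as the property that lets such oracles imitate the Moser--Tardos algorithm. Harris, Iliopoulos and Kolmogorov \cite{HIK} recast that property in terms of transition matrices, and Harris \cite{HarPar} gave parallel algorithms. All of this work is randomized. See \cite{Sason} for a recent survey of the LLL.

The deterministic algorithm of \cite{CGH} needs independent variables and a slack in the exponent of the LLL condition. Harris \cite{HarDet} simplified and extended it, and his version covers lopsided dependencies between events on independent variables. To our knowledge, it has remained open to derandomize the lemma for permutations, or for resampling oracles in general. Table~\ref{tab} summarizes the situation. Some individual problems admit other methods. For example, Anastos and Morris \cite{AM} find large transversals in arrays of symbols deterministically. That method is not a version of Theorem~\ref{thm:llll} and does not address arbitrary patterns.

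\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|c|l|}\hline
 & Space & Det. & Slack \\ \hline\hline
\cite{MT} & independent variables & & none \\ \hline
\cite{CGH,HarDet} & independent variables & X & in the exponent \\ \hline
\cite{HS} & permutations & & none \\ \hline
\cite{AI,HV,Kol} & resampling oracles & & none or small \\ \hline
Theorem~\ref{thm:oracle} & commutative oracles & X & in the exponent \\ \hline
Theorem~\ref{thm:bounded} & permutations, matchings & X & constant factor \\ \hline
Corollary~\ref{cor:symmetric} & permutations, matchings & X & none \\ \hline
\end{tabular}
\caption{Algorithms for the LLL. The last two rows assume patterns of bounded size, and concern the cluster expansion condition and the symmetric condition respectively.}\label{tab}
\end{table}

\medskip\noindent{\bf Organization.} Section~\ref{sec:prelim} sets up resampling oracles, and Section~\ref{sec:results} states our results. Section~\ref{sec:tech} explains the ideas informally. Section~\ref{sec:witness} develops the witnesses used by both algorithms. The algorithm for commutative oracles is in Section~\ref{sec:det}, and the one for bounded patterns is in Section~\ref{sec:bounded}.

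\section{Preliminaries}\label{sec:prelim}

\subsection{Algorithmic Framework}

We use the formulation of \cite{HIK}. Let $N$ be the size of the input. A \emph{state} is a string of length at most $N$ over an alphabet of size at most $N$, and $\omega$ is a distribution on the set $\Omega$ of states. There are $m\le N$ bad events $f\subseteq\Omega$, called \emph{flaws}. We seek a state that lies in none of them. The flaws carry a symmetric and reflexive relation $\sim$, and $\Gamma^+(f)=\{g:g\sim f\}$. A set of flaws is \emph{independent} if no two distinct members are related.

Each flaw $f$ has a list of \emph{actions}, which are maps $f\to\Omega$ with rational probabilities summing to one. To \emph{resample} $f$ is to apply a random action. For $\sigma\in f$ let $A_f[\sigma,\sigma']$ be the probability that resampling leads from $\sigma$ to $\sigma'$. For $\sigma\notin f$ let $A_f[\sigma,\sigma']=0$. A \emph{script} is a sequence $(f_1,a_1),\dots,(f_t,a_t)$ in which $a_i$ is an action of $f_i$. A state $\sigma$ \emph{follows} the script if $\sigma\in f_1$, $a_1(\sigma)\in f_2$, and so on.

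We assume that the following hold for given rationals $p_f\in(0,1]$ and a constant $c\ge1$.
\begin{enumerate}
\item[(O1)] $\omega^{T}A_f\le p_f\,\omega^T$ entrywise.
\item[(O2)] $A_fA_g=A_gA_f$ whenever $f\not\sim g$.
\item[(O3)] The flaw $f$ has at most $p_f^{-c}$ actions. Testing whether $\sigma\in f$, producing the next action in the list, and applying an action each take time polynomial in $N$.
\item[(O4)] Given a string and a script, the probability under $\omega$ that a state begins with the string and follows the script can be computed in time polynomial in $N$ and the length of the script.
\end{enumerate}
Conditions (O1) and (O2) define a commutative oracle. Condition (O3) says that the oracle is explicit. Condition (O4) takes the place of the access to conditional probabilities assumed in \cite{CGH}.

\subsection{The Swapping Algorithm}

The randomized algorithm for this framework is the following.

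\medskip\noindent{\bf Algorithm 1: Randomized Resampling}
\begin{enumerate}
\item Draw $\sigma$ from $\omega$.
\item While $\sigma$ lies in some flaw, choose such a flaw and resample it.
\end{enumerate}

For perfect matchings, resampling is done by random swaps \cite{HS,AI,HV}. Commutativity of the swaps is due to Kolmogorov \cite{Kol}. We include a proof because we also need (O3) and (O4).

\begin{lemma}\label{lem:swap}
Let $\omega$ be uniform on the perfect matchings of a host graph. For each given pattern $B$, let the matchings containing $B$ form a flaw. Let $\sim$ be any symmetric reflexive relation under which conflicting patterns are related. Then there are actions satisfying (O1)--(O4) with $c=1$ and with the probabilities $p_B$.
\end{lemma}
\begin{proof}
For a perfect matching $\sigma$, the multigraph $\sigma\cup B$ consists of alternating cycles and of alternating paths whose ends lie outside $V(B)$. Let $\varphi_B(\sigma)$ consist of $B$ and, for each path, the edge joining its ends. The paths have odd length, so these are edges of $H$. Thus $\varphi_B(\sigma)$ is a perfect matching containing $B$. Shortcutting paths in two stages gives the same result as doing so at once. Therefore
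\begin{equation}\label{eq:force}
\varphi_B\circ\varphi_{B'}=\varphi_{B\cup B'}\qquad\text{whenever $B\cup B'$ is a matching.}
\end{equation}

Write $B=\{x_1y_1,\dots,x_jy_j\}$. Let $Z_i$ be the set of neighbors of $x_i$ in $H$ that are not covered by $x_{i+1}y_{i+1},\dots,x_jy_j$. An action is a tuple $(z_1,\dots,z_j)\in Z_1\times\dots\times Z_j$, chosen uniformly. It exchanges the names of $y_1$ and $z_1$, then those of $y_2$ and $z_2$, and so on. Each exchange is an automorphism of $H$.

Let $\sigma\supseteq B$. The preimages of $\sigma$ under $\varphi_{\{x_1y_1\}}$ that contain $B\setminus\{x_1y_1\}$ are obtained by exchanging $y_1$ with some $z_1\in Z_1$. By \eqref{eq:force} and induction, the actions produce every element of $\varphi_B^{-1}(\sigma)$ exactly once. All these fibers have the same size, so
\begin{equation}\label{eq:pB}
p_B=\prod_{i=1}^j\frac1{|Z_i|}\qquad\text{and}\qquad A_B[\sigma,\sigma']=p_B\,\one[\varphi_B(\sigma')=\sigma].
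\end{equation}
This gives (O1) and (O3). It also gives
\[
(A_BA_{B'})[\sigma,\sigma']=p_Bp_{B'}\,\one[\varphi_B(\varphi_{B'}(\sigma'))=\sigma],
\]
so (O2) follows from \eqref{eq:force}.

Encode a perfect matching by listing the partner of each vertex. The actions are automorphisms that do not depend on the state. Hence beginning with a given string and following a given script amounts to containing an explicit set of edges. The probability of this is zero if the set is not a matching of $H$, and is given by \eqref{eq:pB} otherwise. This proves (O4).
\end{proof}

If every component $K_{b,b}$ or $K_b$ has $2k<b_1\le b\le b_2$, then \eqref{eq:pB} shows that
\begin{equation}\label{eq:pbounds}
b_2^{-|B|}\le p_B\le(b_1-2k)^{-|B|}\qquad\text{for }|B|\le k.
\end{equation}
The lower bound needs only $b\le b_2$.

\section{Results}\label{sec:results}

Logarithms are to base $2$. For numbers $\mu_f$ and a set $I$ we write $\mu^I=\prod_{f\in I}\mu_f$. Sums over sets $I$ include the empty set.

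\begin{theorem}\label{thm:oracle}
Assume (O1)--(O4). Suppose we are given rationals $\eps\in(0,1)$ and $\mu_f>0$ such that, for every flaw $f$,
\begin{equation}\label{eq:ce}
p_f^{1-\eps}\sum_{\substack{I\subseteq\Gamma^+(f)\\ I\text{ independent}}}\mu^I\ \le\ \mu_f .
\end{equation}
Let $M=\max\{2,\ \max_f1/p_f,\ \sum_f\mu_f/p_f\}$. Then a deterministic algorithm finds a flawless state in time $N^{O(1)}M^{O(c/\eps)}$.
\end{theorem}

For $\eps=0$, condition \eqref{eq:ce} is the cluster expansion condition. The usual asymmetric LLL condition implies it, with $\mu_f=x_f/(1-x_f)$. By Lemma~\ref{lem:swap}, the theorem applies to every host graph, with $\sim$ taken to mean ``equal or in conflict''.

For Latin transversals, a slack in the exponent would allow only $\Delta\le n^{1-\Omega(\eps)}$. Our second theorem removes this loss whenever the patterns have bounded size.

\begin{theorem}\label{thm:bounded}
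For every integer $k\ge1$ and all rationals $A\ge1$ and $\delta\in(0,1)$ there are an integer $n_0$ and a deterministic polynomial-time algorithm with the following property. Let $n\ge n_0$, and let $H$ be a disjoint union of copies of $K_{n,n}$, or of copies of $K_n$ with $n$ even. Suppose we are given patterns $B$ with at most $k$ edges, and rational \emph{rates} $r_B\in[1,A]$, such that for every $B$,
\begin{equation}\label{eq:bounded}
\sum_I\ \prod_{B'\in I}r_{B'}p_{B'}\ \le\ (1-\delta)\,r_B .
\end{equation}
Here $I$ ranges over the sets of pairwise vertex-disjoint patterns that each conflict with $B$. Then the algorithm finds a good perfect matching.
\end{theorem}

With $\mu_B=r_Bp_B$, the sum in \eqref{eq:bounded} is part of the sum in \eqref{eq:ce}. This is so whether patterns are related by conflict or by a common vertex. Thus, apart from the bound $A$, the theorem asks only for a constant factor of slack in the cluster expansion condition. The symmetric condition has such a factor to spare.

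\begin{corollary}\label{cor:symmetric}
Fix $k$. Let $H$ be as in Theorem~\ref{thm:bounded}, for any $n$, and let all patterns have at most $k$ edges. Under the hypotheses of Theorem~\ref{thm:llll}, a good perfect matching can be found in deterministic polynomial time.
\end{corollary}

We record two applications. The first includes Latin transversals and rainbow perfect matchings, where edges clash if they have the same color. The second is the packing theorem of Lu and Sz\'ekely \cite{LS}.

\begin{corollary}\label{cor:latin}
Fix $\eps>0$ and let $n$ be large. Suppose that each edge of $K_{n,n}$, or of $K_n$ with $n$ even, clashes with at most $(27/256-\eps)n$ others, under an arbitrary symmetric relation. Then a perfect matching with no two clashing edges can be found in deterministic polynomial time.
\end{corollary}

\begin{corollary}\label{cor:pack}
Fix $k$. For $i=1,2$ let $G_i$ be a $k$-uniform hypergraph with $n$ vertices and $m_i$ edges, in which each edge meets at most $d_i$ others. If $(d_1+1)m_2+(d_2+1)m_1\le\binom nk/e$, then a bijection between the vertex sets that maps no edge to an edge can be found in deterministic polynomial time.
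\end{corollary}

\section{Techniques}\label{sec:tech}

This section is informal, and the proofs do not rely on it.

\subsection{The Derandomization for Independent Variables}

Chandrasekaran, Goyal and Haeupler \cite{CGH} give each bad event a weight, essentially the logarithm of its inverse probability. A witness records a set of resamplings together with everything that led to them. Their range lemma shows that a long run contains a witness with weight in a window $[\gamma,2\gamma]$. With a slack in the exponent, one can take $\gamma$ logarithmic and still make the total probability of these witnesses less than one. Since each of them has at least inverse polynomial weight in the relevant sum, there are only polynomially many. The method of conditional probabilities then fills a table with all future values of each variable, so that no witness in the window can occur.

We keep the window, the count and the use of conditional probabilities. The table is what fails for permutations. The value that a row receives in a swap depends on where its partner is at that moment. This in turn depends on swaps made for unrelated patterns. So a witness does not correspond to any fixed set of table entries.

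\subsection{Working Without a Table}

We make the choices during the run. For each witness in the window we record the part that has not yet been executed. We charge it the probability that this part could be executed \emph{immediately}, starting from the current state. This charge is not the probability that the witness eventually occurs, since other resamplings may intervene. By commutativity, however, an unrelated resampling cannot increase it in expectation. The same inequality underlies the witness lemma of \cite{HIK}. Thus some action always keeps the total charge below one.

The window also makes the charges computable. The weight of a flaw bounds the logarithm of its number of actions. A witness of logarithmic weight therefore has polynomially many scripts, and we try them all.

\subsection{Removing the Slack from the Exponent}

If all probabilities are bounded below by a constant, a constant factor of slack is already a slack in the exponent. We reach this situation by repeatedly splitting the host graph into halves and keeping only the patterns that respect the split. Iterated halving with the LLL goes back at least to Alon \cite{Alon}, and Harris \cite{HarDet} used a deterministic version for independent transversals.

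Two difficulties are specific to our setting. First, each half must have a perfect matching. We ensure this by moving the edges of a fixed perfect matching as units. The edges of a pattern then survive independently unless they close a cycle with the fixed matching, and it is cheap to forbid all short cycles. Second, many patterns may contain a common submatching, which destroys concentration. We then forbid that submatching instead, as in the usual sunflower reductions. The remaining fluctuations are polynomials of bounded degree and small variance. The split is found by the method of \cite{CGH}, applied to their moments.

\section{The Witness Structure}\label{sec:witness}

This section uses only the relation $\sim$ and numbers $p_f,\mu_f,\eps$ satisfying \eqref{eq:ce}. It does not involve the actions.

\subsection{Definitions}

Let $f_1\cdots f_t$ be a word of flaws. Order its positions by the transitive closure of the relation ``$i<j$ and $f_i\sim f_j$''. The resulting labeled poset, taken up to isomorphism, is the \emph{heap} of the word. Two words have the same heap exactly when they differ by exchanges of adjacent unrelated letters \cite{Viennot}. Elements with related labels are comparable. If one element covers another, their labels are related.

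The restriction of the heap to a down-set of positions is a \emph{prefix} of the word. It is the heap of the corresponding subword. If a minimal element of a heap $\tau$ has label $f$, we write $\tau=f\tau'$, where $\tau'$ is obtained by deleting that element. Define
\[
p(\tau)=\prod_{i=1}^tp_{f_i},\qquad w(\tau)=\log\frac1{p(\tau)},\qquad\gamma=\left\lceil\frac{\log(2M)}\eps\right\rceil .
\]
We call $w(\tau)$ the \emph{weight} of $\tau$.

A heap is a \emph{partial witness with root $f$} if the labels of all its maximal elements lie in $\Gamma^+(f)$. This is Harris's form \cite{HarDet} of the partial witness trees of \cite{CGH}. A partial witness is \emph{forbidden} if its weight lies in $[\gamma,2\gamma)$. Let $F$ be the set of forbidden witnesses.

\subsection{Properties}

Both lemmas below are adapted from \cite{CGH,HarDet}.

\begin{lemma}\label{lem:count}
\begin{enumerate}
\item[(a)] Every flaw satisfies $1/M\le w(f)\le\gamma$.
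\item[(b)] $\sum_{\tau\in F}p(\tau)\le1/2$.
\item[(c)] At most $M4^\gamma$ partial witnesses have weight below $2\gamma$. They can be listed in time polynomial in $N$ and $M4^\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $q_f=p_f^{1-\eps}$. We first show that
\begin{equation}\label{eq:sum}
\sum_{\tau\text{ a partial witness}}p(\tau)^{1-\eps}\le M .
\end{equation}
Remove the maximal elements of a heap, then the maximal elements of what remains, and so on. The labels removed form nonempty independent sets $I_1,I_2,\dots$, which determine the heap. They satisfy $I_{j+1}\subseteq\Gamma^+(I_j)$, where $\Gamma^+(I)=\bigcup_{f\in I}\Gamma^+(f)$.

For an independent set $I$, let $S_h(I)$ be the sum of $\prod_jq^{I_j}$ over all such sequences that have length at most $h$ and $I_1\subseteq\Gamma^+(I)$. The empty sequence is included. We claim that $q^IS_h(I)\le\mu^I$. For $h=0$ this holds because $q_f\le\mu_f$. By induction, with $J$ ranging over independent sets,
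\[
q^IS_{h+1}(I)\le q^I\sum_{J\subseteq\Gamma^+(I)}\mu^J\le\prod_{f\in I}\Bigl(q_f\sum_{J\subseteq\Gamma^+(f)}\mu^J\Bigr)\le\mu^I .
\]
So the witnesses with root $f$ contribute at most $\mu_f/q_f\le\mu_f/p_f$ to \eqref{eq:sum}, which proves it.

All the heaps $f^j$ with $j\ge0$ are partial witnesses. Hence $\sum_jp_f^j\le M$, and so $w(f)\ge1-p_f\ge1/M$. Also $w(f)\le\log M\le\gamma$. This is (a).

A forbidden witness satisfies $p(\tau)\le2^{-\eps\gamma}p(\tau)^{1-\eps}$, and $2^{-\eps\gamma}\le1/(2M)$. This gives (b).

A witness of weight below $2\gamma$ contributes more than $4^{-\gamma}$ to \eqref{eq:sum}, which gives the count in (c). By (a), it has at most $2\gamma M$ elements. Deleting a minimal element leaves a lighter witness with the same root. We can therefore list these witnesses by starting from the empty heap and repeatedly prepending letters. Duplicates are recognized by their sequences $I_1,I_2,\dots$.
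\end{proof}

\begin{lemma}\label{lem:range}
If no prefix of a word is forbidden, then each flaw occurs in the word at most $\gamma M+1$ times.
\end{lemma}
\begin{proof}
For a position $x$, let $D(x)$ be the set of positions strictly below it. We claim that $w(D(x))<\gamma$ for all $x$.

Otherwise take the first $x$ with $w(D(x))\ge\gamma$, and let $y_1,\dots,y_j$ be the maximal elements of $D(x)$. Their labels are related to $f_x$. So any union of the down-sets $D_i=D(y_i)\cup\{y_i\}$ is a partial witness with root $f_x$. By the choice of $x$ and Lemma~\ref{lem:count}(a), each $D_i$ has weight below $2\gamma$. If one of them has weight at least $\gamma$, it is forbidden. If none does, then the first of the unions $D_1\cup\dots\cup D_i$ to reach weight $\gamma$ is forbidden. Either case is a contradiction.

All earlier occurrences of a flaw lie below its last occurrence, and each has weight at least $1/M$. The lemma follows.
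\end{proof}

\section{Deterministic Algorithm}\label{sec:det}

We now prove Theorem~\ref{thm:oracle}. For the heap $\tau$ of a word $f_1\cdots f_t$, define
\[
A_\tau=A_{f_1}\cdots A_{f_t}\qquad\text{and}\qquad W_\tau=A_\tau\one .
\]
By (O2), these depend only on $\tau$. The entry $W_\tau(\sigma)$ is the probability that $\sigma$ follows a script for $f_1,\dots,f_t$ with independent random actions. For the empty heap it equals $1$.

Each $\tau\in F$ has a \emph{residual} $\rho(\tau)$. This is either a heap or the symbol $\bot$, for which we put $W_\bot=0$. The potential of a state is
\[
\Phi(\sigma)=\sum_{\tau\in F}W_{\rho(\tau)}(\sigma).
\]

\medskip\noindent{\bf Algorithm 2: Deterministic Resampling}
\begin{enumerate}
\item List $F$, and set $\rho(\tau)=\tau$ for every $\tau\in F$.
\item Choose the initial state $\sigma$ one symbol at a time. At each step minimize the conditional expectation of $\Phi$ under $\omega$.
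\item While $\sigma$ lies in some flaw, choose such a flaw $f$ and do the following.
\begin{enumerate}
\item Update each residual $\rho\ne\bot$:
\begin{enumerate}
\item if no label of $\rho$ is related to $f$, leave it unchanged;
\item if $\rho=f\rho'$, replace it by $\rho'$;
\item otherwise replace it by $\bot$.
\end{enumerate}
\item Replace $\sigma$ by $a(\sigma)$, where $a$ is an action of $f$ that minimizes the updated potential $\Phi(a(\sigma))$.
\end{enumerate}
\item Return $\sigma$.
\end{enumerate}

We show that the potential stays below one and that a forbidden prefix would raise it to one. The range lemma then bounds the number of iterations.

\begin{lemma}\label{lem:potential}
After Step 2, and after every iteration of Step 3, $\Phi(\sigma)\le1/2$.
\end{lemma}
\begin{proof}
By (O1), $\omega^TW_\tau\le p(\tau)$. So the initial expectation of $\Phi$ is at most $1/2$ by Lemma~\ref{lem:count}(b), and Step 2 does not increase it.

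Now let $\sigma\in f$, and let $\sigma'$ result from a random action of $f$. For every vector $W$ we have $\E W(\sigma')=(A_fW)(\sigma)$. Consider one residual $\rho$. In case (i), $A_f$ commutes with $A_\rho$. Since $A_f\one\le\one$ and $A_\rho$ is nonnegative,
\[
\E W_\rho(\sigma')=(A_\rho A_f\one)(\sigma)\le(A_\rho\one)(\sigma)=W_\rho(\sigma).
\]
In case (ii), $\E W_{\rho'}(\sigma')=(A_fW_{\rho'})(\sigma)=W_\rho(\sigma)$. In case (iii) the term becomes zero. Thus a random action does not increase the potential in expectation, and the best action does not increase it either.
\end{proof}

\begin{lemma}\label{lem:residual}
Let $f_1\cdots f_T$ be the flaws chosen in the first $T$ iterations. If $\tau\in F$ is a prefix of this word, then $\rho(\tau)$ is the empty heap after these iterations.
\end{lemma}
\begin{proof}
Let $D$ be a down-set of positions whose heap is $\tau$. We show by induction that after iteration $t$ the residual is the heap of the subword on $\{j\in D:j>t\}$.

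If $t\in D$, then the subword before the update begins with $f_t$, and case (ii) removes this letter. If $t\notin D$, then no $j\in D$ with $j>t$ has $f_j\sim f_t$. Indeed, such a $j$ would lie above $t$, and $D$ is a down-set. So case (i) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
An empty residual contributes $1$ to $\Phi$. By Lemmas~\ref{lem:potential} and~\ref{lem:residual}, the word of chosen flaws never has a forbidden prefix. By Lemma~\ref{lem:range}, the algorithm stops within $m(\gamma M+1)$ iterations. It stops only at a flawless state.

For the running time, note that $2^\gamma\le2(2M)^{1/\eps}$. By Lemma~\ref{lem:count}(c), the set $F$ has size $M^{O(1/\eps)}$ and can be listed within the stated bound. Fix a word for a residual $\rho$. It has length at most $2\gamma M$, and by (O3) it has at most $p(\rho)^{-c}\le4^{c\gamma}$ scripts. We compute $W_\rho(\sigma)$ by running each script from $\sigma$. We compute the conditional expectations in Step 2 by applying (O4) to each script, and to the empty script for normalization. Finally, Step 3(b) compares at most $M^c$ actions. The total time is $N^{O(1)}M^{O(c/\eps)}$.
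\end{proof}

\section{Patterns of Bounded Size}\label{sec:bounded}

In this section we prove Theorem~\ref{thm:bounded} and the corollaries. Implied constants depend only on $k$ and $A$. We describe the tools first, then the reduction steps, and then the algorithm.

\subsection{Choosing signs}

The following variant of the algorithm of \cite{CGH} uses pessimistic estimators, a possibility noted in that paper.

\begin{lemma}\label{lem:signs}
Let $Y_1,\dots,Y_m\ge0$ be functions of $u$ independent uniform signs $\xi_x$. Suppose that each $Y_i$ depends on a given set of signs, which meets at most $d\ge1$ of the other sets, and that $\E Y_i\le(3(d+1))^{-2}$. Suppose also that the conditional expectation of $Y_i$ under any partial assignment can be computed in time $T$. Then signs with $Y_i<1$ for all $i$ can be found deterministically in time polynomial in $u$, $m$, $d$ and $T$.
\end{lemma}
\begin{proof}
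Treat the indices as flaws, related when they are equal or their sets meet. Condition \eqref{eq:ce} holds with $p_i=(3(d+1))^{-2}$, $\eps=1/2$ and $\mu_i=1/d$, because $(1+1/d)^d\le3$. The resulting $M$ is polynomial in $m$ and $d$.

Consider a table of signs $\xi_{x,j}$ with $0\le j\le m(\gamma M+1)+2\gamma M+1$. In a heap $\tau\in F$, the elements whose sets contain $x$ form a chain. Assign to these elements the entries $\xi_{x,0},\xi_{x,1},\dots$, starting from the bottom. Let $Y_\tau$ be the product, over the elements of $\tau$, of the corresponding functions evaluated at the assigned entries.

Distinct elements use distinct entries. So for a random table $\E\sum_{\tau\in F}Y_\tau\le1/2$ by Lemma~\ref{lem:count}(b), and the conditional expectations of $Y_\tau$ factor over the elements. Fix the entries one at a time so that $\sum_{\tau\in F}Y_\tau\le1/2$.

Now start with the signs $\xi_{x,0}$. While some $Y_i\ge1$, advance every sign in the set of $Y_i$ to its next entry. If some $\tau\in F$ were a prefix of the word of chosen indices, each of its elements would have been chosen at exactly its assigned entries. This would give $Y_\tau\ge1$. Hence Lemma~\ref{lem:range} applies, and the process ends before the table is exhausted.
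\end{proof}

We also use Bonami's inequality \cite[Chapter 9]{OD}. If $G$ is a polynomial of degree at most $D$ in independent uniform signs and $\ell\ge2$, then
\begin{equation}\label{eq:bonami}
\|G\|_\ell\le(\ell-1)^{D/2}\,\|G\|_2 .
\end{equation}

\subsection{Systems}

Fix a perfect matching of $H$, and call its edges \emph{nodes}. Contracting the nodes turns any matching of $H$ into a multigraph of maximum degree at most two, in which an edge of the fixed matching becomes a loop. We call the matching a \emph{path}, a \emph{cycle} or \emph{acyclic} according to this multigraph. Loops and double edges count as cycles. A cycle is \emph{short} if it has at most $k$ edges.

Let $R=2(2A+2)^{2k}$. A \emph{system at scale $s$}, for a rational $s\ge1$, consists of the following.
\begin{itemize}
\item A partition of the nodes into \emph{parts}, each inside one component of $H$. The edges within parts form a host graph $H'$. A part has \emph{size} $b$ if it spans $K_{b,b}$ or $K_b$.
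\item A set of acyclic patterns of $H'$ with at most $k$ edges, called \emph{members}. A member is either \emph{old} or \emph{new}. An old member is an input pattern with its input rate. A new member has rate $r_B=R$.
\end{itemize}
The system is \emph{sound} if every perfect matching of $H'$ that contains no member and no short cycle is good.

The \emph{mass} of a member is $\nu_B=r_Bs^{-|B|}$. The \emph{load} $\lambda(v)$ of a vertex is the total mass of the members covering it. For a set $S$ of vertices, an \emph{$S$-family} is a set of pairwise vertex-disjoint members that each meet $S$. It has at most $|S|$ members. Put
\[
\Psi(S)=\sum_{I\text{ an $S$-family}}\nu^I\ \le\ \prod_{v\in S}(1+\lambda(v)).
\]
In particular, $\Psi(\{v\})=1+\lambda(v)$. The system has \emph{error} $\beta$ if:
\begin{enumerate}
\item[(E1)] every part has size between $(1-\beta)s$ and $(1+\beta)s$;
\item[(E2)] $\lambda(v)\le2A+\beta$ for every vertex $v$;
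\item[(E3)] $\Psi(V(B))\le(1-\delta)r_B+\beta$ for every old member $B$.
\end{enumerate}

Suppose that $\beta\le1$. Then $\Psi(S)=O(1)$ whenever $|S|\le2k$, and we have two simple estimates.

\medskip\noindent\emph{Adding members.} Suppose we add members whose total mass at each vertex is at most $\eta\le1$. Then $\Psi(S)$ grows by $O(\eta)$ for $|S|\le2k$. Indeed, a family using an added member consists of that member, which meets $S$, and another $S$-family.

\medskip\noindent\emph{Counting paths.} Let $1\le j\le2k^2$. Each of the following sets of matchings of $H'$ has size $O(s^{j-1})$:
\begin{itemize}
\item the paths with $j$ edges between two given nodes;
\item the cycles with $j$ edges through a given vertex;
\item the acyclic matchings with $j$ edges whose paths have a given set of end nodes.
\end{itemize}
To see this, trace each path or cycle from one end. Every edge but the last has $O(s)$ choices, and the last has $O(1)$. In the third case there are $O(1)$ ways to pair up the ends and to choose the lengths.

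\begin{lemma}\label{lem:start}
For large $n$, a sound system at scale $n$ with error $O(n^{-1/2})$ can be constructed in polynomial time.
\end{lemma}
\begin{proof}
Take the components of $H$ as parts and the acyclic input patterns as members. This is sound, since every other input pattern contains a short cycle. By \eqref{eq:pbounds}, $\nu_B\le r_Bp_B$.

If a member $B$ covers $v$ by an edge $e$, then all members covering $v$ by other edges conflict with $B$. By \eqref{eq:bounded}, their total mass is at most $A$. Thus either all members at $v$ use the same edge there, or $\lambda(v)\le2A$.

Call an edge \emph{heavy} if the members containing it have total mass above $n^{-1/2}$. Delete all members that contain a heavy edge, and add each heavy edge as a new member. This preserves soundness. A vertex lies in at most $1+2A\sqrt n$ heavy edges, so the new members have mass $O(n^{-1/2})$ at each vertex. The remaining old members have mass at most $2A$ at each vertex. This gives (E2).

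Let $B$ be a remaining old member. An old member that meets $V(B)$ either conflicts with $B$ or shares an edge with it. By \eqref{eq:bounded}, the families of members of the first kind contribute at most $(1-\delta)r_B$ to $\Psi(V(B))$. Members of the second kind have total mass at most $kn^{-1/2}$. Adding these and the new members gives (E3).
\end{proof}

\subsection{Thinning and halving}

Let $K=\lceil s^{1/(4k)}\rceil$. A system is \emph{thin} if every nonempty matching $C$ satisfies
\begin{equation}\label{eq:thin}
\sum_{B\supseteq C}\nu_B\le(K+1)R\,s^{-|C|},
\end{equation}
where the sum is over members.

\begin{lemma}\label{lem:thin}
For large $s$, a sound system with error $\beta\le1/2$ can be made thin in polynomial time. It remains sound, and its error becomes $\beta+O(1/K)$.
\end{lemma}
\begin{proof}
While some $C$ violates \eqref{eq:thin}, delete all members containing $C$ and add $C$ as a new member. Such a $C$ is a proper subset of some member. So it is acyclic, it is easy to find, and the total number of edges in members decreases at each step. Soundness is preserved.

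At each vertex, a step adds at most $1/K$ times the mass that it removes there. Let $\eta$ be the total mass ever added at $v$, and let $\lambda(v)$ be the initial load. The total mass removed at $v$ is at most $\lambda(v)+\eta$. Hence $\eta\le(\lambda(v)+\eta)/K$, which gives $\eta=O(1/K)$. The estimate for adding members completes the proof.
\end{proof}

\begin{lemma}\label{lem:halve}
For large $s$, a sound thin system at scale $s$ with error $\beta\le1/2$ can be turned, in polynomial time, into a sound system at scale $s/2$ with error $\beta+O(s^{-1/8})$.
\end{lemma}
\begin{proof}
Give each node $x$ a sign $\xi_x$, and split every part according to the signs. Keep the members whose edges all stay within parts. For any choice of signs the result is sound.

For an edge $e$ between nodes $x$ and $y$, put $\chi_e=\xi_x\xi_y$. The mass of $B$ at the new scale is $\nu_B\prod_{e\in B}(1+\chi_e)$, which is zero if $B$ is discarded. Write $U(I)$ for the union of the members of a family $I$. Then the new value of $\Psi(S)$ is
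\begin{equation}\label{eq:newpsi}
\sum_{I\text{ an $S$-family}}\nu^I\prod_{e\in U(I)}(1+\chi_e).
\end{equation}
We must control this for the singletons $S=\{v\}$ and for the sets $S=V(B)$ with $B$ old. In both cases $U(I)$ is a matching with at most $2k^2$ edges.

\medskip\noindent\emph{Families containing a cycle.} Suppose that $U(I)$ contains a cycle. Members are acyclic, so the cycle uses at least two of them. Thus some $B_1\in I$ contains a path between two distinct nodes that are touched by $I\setminus\{B_1\}$. Given $I\setminus\{B_1\}$, there are $O(1)$ choices for these nodes. By \eqref{eq:thin} and the count of paths, the members containing a path between them have total mass
\[
\sum_{j\le k}O(s^{j-1})\cdot O(Ks^{-j})=O(K/s).
\]
Summing over $I\setminus\{B_1\}$ costs a factor $\Psi(S)=O(1)$. So these families contribute $O(K/s)$ to \eqref{eq:newpsi}, whatever the signs are.

\medskip\noindent\emph{Acyclic families.} Let $G_S$ be the contribution of the other families to \eqref{eq:newpsi}. Expanding the products gives
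\[
G_S=\sum_{C}g(C)\prod_{e\in C}\chi_e,\qquad g(C)=\sum_{\substack{I:\ U(I)\supseteq C\\ U(I)\text{ acyclic}}}\nu^I .
\]
For acyclic $C$, the product $\prod_{e\in C}\chi_e$ is the product of the signs at the ends of its paths. This is a nonconstant monomial unless $C$ is empty. Therefore $\E G_S=g(\emptyset)\le\Psi(S)$.

For nonempty $C$, there are $O(1)$ ways to divide $C$ into at most $2k$ pieces lying in different members of $I$. Apply \eqref{eq:thin} to each piece, and bound the contribution of the remaining members by $\Psi(S)$. This gives
\[
g(C)=O(K^{2k}s^{-|C|})=O(s^{1/2-|C|}).
\]
A given nonconstant monomial in the signs arises from $O(s^{j-1})$ matchings $C$ with $j$ edges. So its coefficient in $G_S$ is $O(s^{-1/2})$. All coefficients are nonnegative, and their sum is at most $2^{2k^2}\Psi(S)=O(1)$. The variance of $G_S$ is the sum of the squares of the nonconstant coefficients, so it is $O(s^{-1/2})$.

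For each part $P$, let $G_P$ be the size of its positive half minus the size of its negative half, divided by $s$. This is a linear form in the signs, with mean zero and variance $O(1/s)$.

\medskip\noindent\emph{Choosing the signs.} Let $\ell=56k$. For each of the polynomials $G=G_S$ and $G=G_P$, put
\[
Y=s^{\ell/8}\,(G-\E G)^\ell\ \ge\ 0 .
\]
The degree of $G$ is at most $4k^2$. By \eqref{eq:bonami}, $\E Y=O(s^{\ell/8-\ell/4})=O(s^{-7k})$.

Every member has mass at least $s^{-k}$, so each vertex is covered by $O(s^k)$ members. Hence each $Y$ depends on $O(s^k)$ signs. A given sign is involved in members that together cover $O(s^k)$ vertices, and each of these vertices lies in $O(s^k)$ of the sets $S$. So each sign affects $O(s^{2k})$ of the functions $Y$.

For large $s$, Lemma~\ref{lem:signs} therefore applies with $d=O(s^{3k})$. Each $Y$ can be expanded into $s^{O(1)}$ monomials, from which its conditional expectations are read off. We obtain signs with $|G-\E G|<s^{-1/8}$ for every $G$.

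With these signs, each relevant $\Psi(S)$ grows by at most $s^{-1/8}+O(K/s)$. This gives (E2) and (E3). If $P$ has size $b$, then its halves have sizes $(b/s\pm G_P)\cdot s/2$. This gives (E1).
\end{proof}

\subsection{The algorithm and its analysis}

Let $s_0$ be a large constant, chosen below in terms of $k$, $A$ and $\delta$, and let $n_0=s_0$.

\medskip\noindent{\bf Algorithm 3: Bounded Patterns}
\begin{enumerate}
\item Construct the system at scale $s=n$ given by Lemma~\ref{lem:start}.
\item While $s\ge2s_0$, apply Lemma~\ref{lem:thin} and then Lemma~\ref{lem:halve}, and replace $s$ by $s/2$.
\item Add all short cycles of $H'$ as new members, with rate $R$.
\item Run Algorithm 2 on $H'$, with the members as flaws and the actions of Lemma~\ref{lem:swap}. Two members are related if they share a vertex.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
An iteration of Step 2 at scale $s$ adds $O(s^{-1/(8k)})$ to the error. These terms form a geometric series, so the error always remains $O(s_0^{-1/(8k)})$. For large $s_0$ it is below $1/2$, as the lemmas require. There are at most $\log n$ iterations, and none increases the number of members. So Steps 1 and 2 take polynomial time.

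After Step 2 we have $s_0\le s<2s_0$. By the count of cycles, Step 3 adds mass $O(1/s)$ at each vertex. Thus (E1)--(E3) hold afterwards with some $\beta=O(s_0^{-1/(8k)})$, and we may assume $\beta\ge1/s_0$. Take $s_0$ so large that $\beta\le\delta/2$. Then every member satisfies
\[
\Psi(V(B))\le(1-\delta/2)\,r_B .
\]
For old members this follows from (E3) and $r_B\ge1$. For new members it follows from $\Psi(V(B))\le(2A+2)^{2k}=R/2$.

Let $p'_B$ be the probability of $B$ in a uniform perfect matching of $H'$. By \eqref{eq:pbounds} and (E1),
\[
(4s_0)^{-k}\le p'_B\le(1+O(\beta))\,s^{-|B|}.
\]
Enlarging $s_0$ if necessary, we obtain $p'_B\Psi(V(B))\le(1-\delta/4)\nu_B$. Now choose a rational $\eps\in(0,1)$ with $(4s_0)^{k\eps}(1-\delta/4)\le1$. Then
\[
(p'_B)^{1-\eps}\,\Psi(V(B))\le\nu_B .
\]
For the relation used in Step 4, the independent subsets of $\Gamma^+(B)$ are exactly the $V(B)$-families. So this inequality is \eqref{eq:ce} with $\mu_B=\nu_B$.

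Here $\eps$ is a constant, and $M$ is at most a constant times one plus the number of members. By Theorem~\ref{thm:oracle}, Step 4 runs in polynomial time. It returns a perfect matching of $H'$ that contains no member, and in particular no short cycle. By soundness, this matching is good.
\end{proof}

It remains to check the conditions for the corollaries.

\begin{proof}[Proof of Corollary~\ref{cor:symmetric}]
Give every pattern the same rate $r$. Divide the patterns that conflict with $B$ into at most $2k$ classes, according to the first vertex of $V(B)$ that they cover. A vertex-disjoint set uses at most one pattern from each class. The total of $rp_{B'}$ over all classes is at most $rpd\le r/e$. By the inequality of arithmetic and geometric means, the left side of \eqref{eq:bounded} is at most $(1+r/(2ke))^{2k}$.

At $r=e$ this bound is strictly less than $r$. So \eqref{eq:bounded} holds for a rational $r$ close to $e$ and some $\delta>0$ depending only on $k$. Theorem~\ref{thm:bounded} now handles $n\ge n_0$.

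Suppose that $n<n_0$. Every pattern has probability at least $n_0^{-k}$, so $d\le n_0^k$. Use the conflict relation, and put $\mu_B=\mu=1/\max\{d,1\}$. The sum in \eqref{eq:ce} is at most $(1+\mu)^{d+1}$. We have
\[
\frac{p(1+\mu)^{d+1}}{\mu}\le
\begin{cases}(1+1/d)^d/e&\text{if }d\ge1,\\ 2/e&\text{if }d=0.\end{cases}
\]
Since $d$ is bounded, this ratio is bounded away from $1$. Since the $p_B$ are bounded below, \eqref{eq:ce} holds with a constant $\eps$. Theorem~\ref{thm:oracle} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:latin}]
Let the patterns be the pairs of disjoint clashing edges. We may assume that $\eps<27/256$ is rational. Put $\alpha=27/256-\eps$, and give every pattern the rate $r=(4/3)^4$. Each vertex is covered by at most $\alpha n^2$ patterns, each of probability at most $(n-4)^{-2}$. Moreover, $r\alpha=1/3-r\eps$ and $r>3$. For large $n$, the left side of \eqref{eq:bounded} is therefore at most
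\[
\Bigl(1+\frac{r\alpha n^2}{(n-4)^2}\Bigr)^4\le\Bigl(\frac43-\eps\Bigr)^4=\Bigl(1-\frac{3\eps}4\Bigr)^4r .
\]
Theorem~\ref{thm:bounded} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pack}]
Let the patterns be the bijections from an edge of $G_1$ to an edge of $G_2$. Each has probability $1/\bigl(k!\binom nk\bigr)$. Two patterns can conflict only if their edges meet in $G_1$ or in $G_2$. Hence $d+1\le k!\bigl((d_1+1)m_2+(d_2+1)m_1\bigr)$, and Corollary~\ref{cor:symmetric} applies.
\end{proof}

\section{Conclusion}

The window of forbidden witnesses from \cite{CGH} can be used without a table of values, because commutativity turns it into a potential on the current state. Together with deterministic halving, this derandomizes the Erd\H{o}s--Spencer lemma for patterns of bounded size under its classical condition.

Several questions remain. The exponent of our running time grows with $k$ and $1/\delta$. In particular, Corollary~\ref{cor:latin} approaches the constant $27/256$ but does not attain it. Our algorithms are sequential, and we do not know a deterministic counterpart of the parallel algorithms in \cite{HarPar}. Finally, Lemma~\ref{lem:potential} depends on commutativity, so the noncommutative oracles allowed in \cite{HV} are not covered.

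\end{document}
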